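\documentclass{amsart}
\usepackage{palatino}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[hmargin=3cm, vmargin=3cm]{geometry}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand\pr{\noindent\textit{Proof} : }
\newcommand\End{\operatorname{End}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\re{\operatorname{Re}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\HH{\mathbb{H}}
\renewcommand\P{\mathbb{P}}
\newcommand\LL{\mathcal{L}}
\newcommand\MM{\mathcal{M}}

\begin{document}
\title{Supersingular curves of genus 4 over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

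\begin{abstract}
Supersingular curves of genus 4 are known to exist over $\overline{\F}_p$ for every prime $p$. We prove that there is always one over $\F_p$ itself, and that it can be taken hyperelliptic. The essential case is $p\equiv 1$ (mod.\ 32). There we use a Shimura curve of hyperelliptic Jacobians, and write down a lift of the Frobenius endomorphism as a matrix of quaternions.
\end{abstract}

\maketitle

\section{Introduction}

A smooth projective curve in characteristic $p$ is \emph{supersingular} if its Jacobian is geometrically isogenous to a product of supersingular elliptic curves. Van der Geer and van der Vlugt have constructed such curves over $\F_2$ in every genus \cite{GV}, and one would like to know what happens over the other prime fields. There are supersingular curves over every $\F_p$ in genus 1 \cite{D}, in genus 2 (see \cite{HNR}) and in genus 3 \cite{I}. These results rest on the fact that in dimension $\leq 3$ an indecomposable principally polarized abelian variety is a Jacobian. We settle here the first case where this fails.

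\begin{thm}
For every prime $p$ there exists a supersingular hyperelliptic curve of genus $4$ over $\F_p$, hence over every finite field of characteristic $p$. If $p\equiv 1\ (\mathrm{mod.}\ 8)$, the curve can be chosen so that the characteristic polynomial of its Frobenius endomorphism over $\F_p$ is $(T^2+p)^4$.
\end{thm}

Over $\overline{\F}_p$, existence in genus 4 is due to Kudo, Harashita and Senda \cite{KHS}, with a second proof by Pries \cite{P}. It has recently been extended to hyperelliptic curves \cite{H4}, and by Ray to genus 5 and 6 (see the introduction of \cite{G5}). As far as we know, examples over $\F_p$ have been obtained only by computer search, or under a congruence condition on $p$, for instance $p\equiv 5$ (mod.\ 6) in \cite{KHH}. Those of the second kind are reductions of fixed curves with complex multiplication. No finite list of such curves can suffice, because all of them are ordinary at the primes which split completely in the relevant fields.

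We use two such curves in \S \ref{cm} to dispose of the odd primes $p\not\equiv 1$ (mod.\ 32). For the others we need a complex curve which depends on $p$. We find it in a classical family with an action of the quaternion group (\S \ref{fam}), by prescribing on its Jacobian an endomorphism of square $-p$ (\S \ref{endo}). This endomorphism reduces to a Frobenius map, which gives at the same time supersingularity and a model over $\F_p$ (\S \ref{red}).

\medskip
\section{Generalities}

Let $k=\overline{\F}_p$. For a variety $X$ over $k$ we denote by $F:X\rightarrow X^{(p)}$ the relative Frobenius map. The following criterion goes back to Deuring in dimension 1.

\begin{prop}\label{crit}
Let $(A,\lambda )$ be a principally polarized abelian variety of dimension $g$ over $k$, and let $\varphi $ be an endomorphism of $A$ such that
\[\varphi ^2=-p\quad ,\quad \varphi ^*\lambda =p\lambda \quad ,\quad \varphi \mbox{ acts as zero on } \Lie(A)\ .\]

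$a)$ $A$ has no point of order $p$.

$b)$ If $(A,\lambda )$ is the Jacobian of a hyperelliptic curve $C$, then $C$ has a model over $\F_p$ whose Frobenius endomorphism has characteristic polynomial $(T^2+p)^g$. In particular $C$ is supersingular.
\end{prop}

\pr Since $\varphi $ kills $\Lie(A)$, it factors as $\varphi =u\circ F$, with $u:A^{(p)}\rightarrow A$. Both $\varphi $ and $F$ have degree $p^g$, so $u$ is an isomorphism. Thus $\varphi $ is injective on $A(k)$, and so is $p=-\varphi ^2$. This proves $a)$.

We have $F^*u^*\lambda =p\lambda =F^*\lambda ^{(p)}$, hence $u^*\lambda =\lambda ^{(p)}$. For hyperelliptic curves the Torelli theorem says that every isomorphism of polarized Jacobians comes from an isomorphism of the curves \cite{S}; so $u$ is induced by an isomorphism $v:C^{(p)}\rightarrow C$. Choose a model of $C$ over some $\F_{p^m}$ over which $v$ is defined. Then $(v\circ F)^m$ is the product of the Frobenius endomorphism of this model by an $\F_{p^m}$-automorphism, which has finite order. Hence $v$ is a continuous descent datum, and $v\circ F$ is the Frobenius endomorphism of a model of $C$ over $\F_p$. It induces $\varphi $ on the Jacobian, and $\varphi ^2=-p$.\qed

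\medskip
\section{Two curves with complex multiplication}\label{cm}

\begin{prop}\label{easy}
The following hyperelliptic curves of genus $4$ over $\F_p$ are supersingular :

$a)$ $y^2+y=x^9$, for $p=2$;

$b)$ $y^2=x(x^8+1)$, for $p\equiv 15\ (\mathrm{mod.}\ 16)$;

$c)$ $v^2=(u+2)(u^8-8u^6+20u^4-16u^2+2)$, for $p$ odd and $p\not\equiv 1,15\ (\mathrm{mod.}\ 32)$.
\end{prop}

\pr The first curve is the image of the Hermitian curve $z^8+z=x^9$, which is supersingular, by the map $y=z+z^2+z^4$.

For $n=8$ or $16$, let $X_n$ be the curve $y^2=x(x^n+1)$ over $\Q$. It has genus $n/2$, and good reduction at every odd prime. Let $\xi $ be a primitive $2n$-th root of unity. The automorphism $(x,y)\mapsto (\xi ^2x,\xi y)$ multiplies $x^{m-1}dx/y$ by $\xi ^{2m-1}$. Hence $JX_n$ has complex multiplication by $\Q(\xi )$, with type
\[\Phi =\{1,3,\ldots ,n-1\}\subset (\Z/2n)^*\ .\]
Let $H$ be the subgroup of $(\Z/2n)^*$ generated by $p$. By the Shimura--Taniyama formula (\cite{T}, Lemme 5), the slopes of $X_n$ in characteristic $p$ are the numbers $\#(\Phi \cap aH)/\# H$, for $a\in (\Z/2n)^*$. Multiplication by $-1$ exchanges $\Phi $ with its complement, and so does multiplication by $1+n$. Therefore $X_n$ is supersingular as soon as $H$ contains $-1$ or $1+n$. Taking $n=8$ gives $b)$.

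Now take $n=16$. The elements of order 2 in $(\Z/32)^*$ are $-1$, $17$ and $15$, and the last one is not a square. So a cyclic subgroup which contains neither $-1$ nor $17$ is $\{1\}$ or $\{1,15\}$, and $X_{16}$ is supersingular under the hypothesis of $c)$. As in \cite{TTV}, put
\[u=x+\frac{1}{x}\qquad ,\qquad v=\frac{y(x+1)}{x^5}\ .\]
Then $v^2=(u+2)(x^8+x^{-8})$, which is the equation in $c)$. Its right hand side vanishes for the 9 distinct values $u=-2$ and $u=x+x^{-1}$ with $x^{16}=-1$. So this curve has genus 4, and it is supersingular since it is covered by $X_{16}$.\qed

\medskip
\section{Curves with an action of the quaternion group}\label{fam}

Let $\HH$ be the algebra of Hamilton quaternions over $\Q$, with basis $1,i,j,k$. We write $\bar a$, $\re (a)$ and $N(a)=a\bar a$ for the conjugate, the real part and the norm of a quaternion $a$; the complex imaginary unit will be written $\sqrt{-1}$. We put
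\[Q=\{\pm 1,\pm i,\pm j,\pm k\}\quad ,\quad \LL=\Z+\Z i+\Z j+\Z k\quad ,\quad \MM=\LL+\Z\,\frac{1+i+j+k}{2}\ .\]
Recall that every left ideal of the Hurwitz order $\MM$ is principal. We will constantly use the elements
\[\mu =j+k\qquad \mbox{and}\qquad \nu =i\mu =k-j\ .\]
They satisfy $\mu ^2=\nu ^2=-2$, and anticommute with $i$. Conjugation by $\mu $ preserves $\LL$ and $\MM$. Moreover $\mu \MM\subset \LL$, because the elements of $\MM\smallsetminus \LL$ have odd norm.

\smallskip
Let $\Omega =\{0,\infty ,\pm 1,\pm \sqrt{-1}\}\subset \P^1$. For $s\notin \Omega $ we consider the hyperelliptic curve of genus 4
\[C_s:\ y^2=x(x^4-1)(x^2-s^2)(x^2-s^{-2})\ .\]
The group $Q$ acts on $C_s$ by
\[i:(x,y)\mapsto \Bigl(\frac{1}{x},\frac{\sqrt{-1}\,y}{x^5}\Bigr)\qquad ,\qquad j:(x,y)\mapsto (-x,\sqrt{-1}\,y)\ ,\]
the element $-1$ acting as the hyperelliptic involution. This family is known to give a Shimura curve \cite{FGP}; its arithmetic is studied in \cite{CLV}. Taniguchi, Ohashi and Takagi have found by computer that it has superspecial members over $\overline{\F}_p$ for $p\equiv \pm 1$ (mod.\ 8), and have conjectured a formula for their number \cite{TOT}. The idea of looking for supersingular curves in Shimura families has been exploited in \cite{LMPT}.

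We will need the integral homology of $C_s$, which we read off from a degenerate fiber. Let $B$ be the genus 2 curve $y^2=x(x^4-1)$, and $E$ the elliptic curve $y^2=x^3-x$.

\begin{lem}\label{deg}
Let $K$ be the algebraic closure of a complete discretely valued field, of residue characteristic $\neq 2$. Let $s\in K\smallsetminus \Omega $, and let $s_0\in \P^1$ be its reduction.

$a)$ If $s_0\notin \Omega $, the curve $C_s$ has good hyperelliptic reduction.

$b)$ If $s_0\in \Omega $, the polarized abelian variety $JC_s$ has good reduction, isomorphic to $E\times E\times JB$. For $s_0=1$, the automorphism $i$ preserves the two factors $E$, and $j$ exchanges them.
\end{lem}

\pr Assertion $a)$ is clear. Let $V\subset \mathrm{PGL}_2$ be the group of order 4 generated by $x\mapsto -x$ and $x\mapsto x^{-1}$; the branch locus of $C_s$ is the union of $\Omega $ and of the orbit $Vs$. The octahedral group normalizes $V$ and permutes $\Omega $ transitively, so to prove $b)$ we may assume $s_0=1$.

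The equation of $C_s$ then reduces to $y^2=x(x^4-1)(x^2-1)^2$, a curve birational to $B$. After the substitution $x=1+(s-1)\xi $, $y=4(s-1)^{3/2}\eta $, it reduces to $\eta ^2=\xi ^3-\xi $. This gives a component $E$ above $x=1$, and its transform by $j$ is another one above $x=-1$. These three components have positive genus, so they appear in the stable reduction. Since their genera add up to 4, the stable reduction is of compact type, with Jacobian $E\times E\times JB$. Finally $i$ fixes the points $x=\pm 1$.\qed

\medskip
We endow the left $\LL$-module $\Lambda :=\LL\oplus \MM$ with the $Q$-invariant alternating form
\[\psi (u,v)=\re (u_1\,i\,\bar v_1+u_2\,\mu \,\bar v_2)\ .\]

\begin{prop}\label{lat}
For $s\in \P^1(\C)\smallsetminus \Omega $, the lattice $H_1(C_s,\Z)$, with its intersection form and the action of $Q$, is isomorphic to $(\Lambda ,\psi )$.
\end{prop}

\pr The isomorphism class does not depend on $s$. Letting $s$ tend to 1 and applying Lemma \ref{deg} over the field of Puiseux series, we obtain an orthogonal decomposition $H_1(C_s,\Z)=\Lambda _1\oplus \Lambda _2$, stable under $Q$, with $\Lambda _1=H_1(E\times E,\Z)$ and $\Lambda _2=H_1(B,\Z)$. Each $\Lambda _r\otimes \Q$ has dimension 1 over $\HH$. Once a basis is chosen, the intersection form is written $\re (u\,\mu _r\,\bar v)$ for some pure quaternion $\mu _r$.

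Choose a generator $e$ of the $\Z[i]$-module $H_1(E\times \{0\},\Z)$. Then $\Lambda _1=\LL e$. The vector $e$ is orthogonal to $je$ and $ke$, and its intersection number with $ie$ is $\pm 1$; hence $\mu _1=\pm i$. Replacing $e$ by $je$ changes the sign, so we may assume $\mu _1=i$.

The group $Q$ acts on $B$ as the pull back of $V$ to $\Aut(B)$. An element of order 3 of the octahedral group lifts to an automorphism $\tau $ of $B$ of order 3, which normalizes $Q$. It has 4 fixed points, so $B/\tau $ is rational, and $\tau $ fixes no nonzero vector of $\Lambda _2$. The automorphism of $Q$ defined by $\tau $ has order 3, hence is the conjugation by a unit $\omega \in \MM$ of order 3. Identifying $\Lambda _2\otimes \Q$ with $\HH$, we have therefore $\tau (u)=\omega uc$, with $c^3=1$. If $c\neq 1$, then $c$ is conjugate to $\omega ^{-1}$ in $\HH$, and $\tau $ has a nonzero fixed vector. So $c=1$, and $\Lambda _2$ is stable under $\LL+\Z\omega =\MM$. We may thus assume $\Lambda _2=\MM$.

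The intersection form is integral, so $\mu _2\in \LL$. Its determinant on $\MM$ is $\frac{1}{4}N(\mu _2)^2$, so $N(\mu _2)=2$. Hence $\mu _2$ is one of the twelve elements $\pm i\pm j$, $\pm j\pm k$, $\pm k\pm i$. These are all conjugate under $\MM^*$, so by changing the generator of $\Lambda _2$ we get $\mu _2=\mu $.\qed

\medskip
Let $D$ be the set of complex structures on $\Lambda _{\R}$ which commute with $Q$ and for which $\psi $ is a polarization. Each point of $D$ makes $\Lambda _{\R}/\Lambda $ a principally polarized abelian fourfold.

\begin{prop}\label{surj}
The abelian variety attached to a point of $D$ is isomorphic, with its polarization, either to $JC_s$ for some $s\notin \Omega $ or to $E\times E\times JB$.
\end{prop}

\pr The set $D$ is the fixed locus of the finite group $Q$ in the Siegel space, so it is a connected complex manifold. Its tangent space at a point $A$ is $(\Sym^2\Lie A)^Q$. Since $-1\in Q$ acts as $-1$, we have $\Lie A\cong W\oplus W$, where $W$ is the irreducible representation of dimension 2. Now $\wedge^2W$ is trivial and $(\Sym^2W)^Q=0$, hence $\dim D=1$.

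Let $\Gamma $ be the centralizer of $Q$ in $\mathrm{Sp}(\Lambda ,\psi )$. By Proposition \ref{lat} the family $(JC_s)$ defines a holomorphic map from $\P^1\smallsetminus \Omega $ to the connected Riemann surface $D/\Gamma $. By Lemma \ref{deg} it extends to $\P^1$, the points of $\Omega $ corresponding to $E\times E\times JB$. It is not constant, because $JC_s$ is indecomposable. Its image is open and compact, so it is surjective.\qed

\medskip
\section{An endomorphism of square $-p$}\label{endo}

We write $r$ for the positive real number $\sqrt 2$, and view $\HH\otimes \Q(r)$ as a subring of $\HH\otimes \R$. We denote by $a\mapsto a'$ its automorphism which fixes $\HH$ and maps $r$ to $-r$; it acts on matrices entry by entry. The element $\zeta :=(1+i)/r$ is a primitive 8-th root of unity, and $\zeta '=-\zeta $. The commutative ring $\Z[\zeta ]$ contains $i$ and $r$.

\begin{lem}\label{tern}
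Let $p\equiv \pm 1\ (\mathrm{mod.}\ 8)$ be a prime. There exist $t\in \Z[r]$ and $w\in \Z[\zeta ]$ such that the element $n:=N(w)-rt^2$ of $\Z[r]$ satisfies $n<0$ and $nn'=-p$.
\end{lem}

\pr The ring $\Z[r]$ is principal and has a unit of norm $-1$, and $p$ splits in it. So there is an element $n<0$ with $nn'=-p$; then $n'>0$. Writing $w=y+z\zeta $ with $y,z\in \Z[r]$, we must represent $n$ by the ternary form
\[f(t,y,z)=y^2+ryz+z^2-rt^2\ .\]

We first consider the completions of $\Q(r)$. At one real place $f$ is indefinite. At the other one it is positive definite, and $n'>0$. At an odd prime $f$ is unimodular of rank 3, so it splits off a hyperbolic plane and represents every local integer. Let us show that $f$ represents every unit of $\mathfrak o:=\Z_2[r]$. The element $y+z\zeta $ is a unit if and only if exactly one of $y,z$ is, and then its norm belongs to $1+2\mathfrak o$. This subgroup has index 2 in $\mathfrak o^*$, and so has the group of norms of units, since $\Q_2(\zeta )/\Q_2(r)$ is ramified. Thus the elements of $1+2\mathfrak o$ are represented with $t=0$, and the other units with $t=1$.

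It follows that $n$ is represented by some lattice in the genus of $f$ (\cite{OM}, 102:5). We claim that this genus has only one class. At each finite place $f$ represents all units, and the reflection in a vector on which $f$ is a unit preserves the local lattice. Hence every local unit is the spinor norm of a rotation of that lattice. The narrow class number of $\Q(r)$ being 1, the genus of $f$ consists of a single spinor genus (\cite{OM}, 102:7). Since $f$ has rank 3 and is indefinite at one real place, this spinor genus is a single class by Eichler's theorem (\cite{OM}, 104:5).\qed

\begin{ex}
For $p=17$ we can take $t=1+r$ and $w=2+i$, which give $n=1-3r$. For $p=97$, the first prime not covered by Proposition \ref{easy}, we can take $t=1+2r$ and $w=2+(2+i)\zeta $, which give $n=1-7r$.
\end{ex}

We fix $t$, $w$ and $n$ as in the Lemma. We view the elements of $\Lambda _{\R}$ as row vectors, so that matrices of quaternions act on the right and commute with $Q$. Put
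\[\beta _0=\frac{r+\nu }{2}\qquad ,\qquad \beta =w\beta _0\qquad ,\qquad \gamma =\begin{pmatrix} rti&\beta \\ r\bar\beta &t\mu \end{pmatrix}\ .\]

\begin{lem}\label{gam}
$a)$ We have $\gamma ^2=rn$.

$b)$ The bilinear form $\psi (u\gamma ,v)$ on $\Lambda _{\R}$ is symmetric and definite. The form $\psi (u\gamma ',v)$ is symmetric.

$c)$ The matrices $\gamma $ and $\gamma '$ commute, and the map $\varphi :u\mapsto \mu ^{-1}u\,\gamma \gamma '$ preserves $\Lambda $.
\end{lem}

\pr We have $N(\beta _0)=1$ and $\beta _0\mu =\frac{1}{2}(r\mu -2i)=-ri\beta _0$. Since $w$ commutes with $i$, we obtain $N(\beta )=N(w)$ and
\begin{equation}\label{rel}
\beta \mu =-ri\beta \quad ,\quad \mu \bar\beta =-r\bar\beta i\quad ,\quad \beta '\mu =ri\beta '\quad ,\quad \mu \bar\beta '=r\bar\beta 'i\ .
\end{equation}

$a)$ The first two relations say that $\gamma ^2$ is diagonal. Both diagonal entries are $rN(w)-2t^2=rn$.

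\smallskip
$b)$ We have $\psi (u\gamma ,v)=\re (u\,S\,{}^t\bar v)$, with
\[S=\gamma \begin{pmatrix} i&0\\ 0&\mu \end{pmatrix}=\begin{pmatrix} -rt&-ri\beta \\ r\bar\beta i&-2t\end{pmatrix}\ .\]
This matrix is hermitian, hence so is $S'$. It is definite because $2rt^2-N(ri\beta )=-2n>0$.

\smallskip
$c)$ Put $m=tt'\in \Z$ and $c=t'\beta +t\beta '$. Using (\ref{rel}) we find
\[\gamma \gamma '=\begin{pmatrix} 2m-r\beta \bar\beta '&c\mu \\ -2\bar c\,i&r\bar\beta \beta '-2m\end{pmatrix}\ .\]
We compute the entries with the help of the identities
\[\beta _0'=-\bar\beta _0\quad ,\quad r\beta _0^2=\nu \quad ,\quad r\bar\beta _0^2=-\nu \quad ,\quad \bar\beta _0\,i\,\bar\beta _0=i\ .\]

$\bullet$ We have $-r\beta \bar\beta '=w\nu \bar w'=ww'\nu $, and $ww'\in \Z[i]$.

$\bullet$ The element $\bar ww'$ of $\Z[\zeta ]$ is invariant under $z\mapsto \bar z'$, so it is of the form $a+bri$ with $a,b\in \Z$. Then $r\bar\beta \beta '=-r\bar\beta _0(a+bri)\bar\beta _0=a\nu -2bi$.

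$\bullet$ Write $t'w=c_0+c_1\zeta $, with $c_0,c_1\in \Z[i]$. Then $c=c_0\nu +c_1(1+i)\in \LL$.

Thus $\gamma \gamma '$ has its entries in $\HH$, which gives $\gamma \gamma '=(\gamma \gamma ')'=\gamma '\gamma $. Since $2=-\mu ^2$ and $\nu =i\mu $, all the entries except possibly $-2\bar c\,i$ are visibly in $\LL\mu $. As $\mu $ normalizes $\LL$ and $\MM$, it only remains to check that $\mu ^{-1}u_2\,(2\bar c\,i)\in \LL$ for $u_2\in \MM$. This holds because $2\mu ^{-1}\MM=\mu \MM\subset \LL$.\qed

\begin{prop}\label{A}
There is a point of $D$ such that the corresponding principally polarized abelian variety $(A,\lambda )$ has the following properties :

{\rm (i)} $\varphi $ is an endomorphism of $A$, with $\varphi ^2=-p$ and $\varphi ^*\lambda =p\lambda $;

{\rm (ii)} $\gamma $ and $\gamma '$ belong to $\End(A)\otimes \Z[\frac{1}{2},r]$;

{\rm (iii)} $\gamma $ acts on $\Lie(A)$ as the multiplication by a complex number $\kappa $ with $\kappa ^2=rn$.
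\end{prop}

\pr By Lemma \ref{gam}.$a)$ the operators $\pm \gamma /\sqrt{-rn}$ are complex structures on $\Lambda _{\R}$, which commute with $Q$. By $b)$ they preserve $\psi $, and $\psi $ is a polarization for one of them. We choose that one; then (iii) is clear.

Write $\gamma =X+rY$, where $X$ and $Y$ are matrices with entries in $\LL[\frac{1}{2}]$. Since $\gamma $ commutes with $\gamma '=X-rY$, it commutes with $X$ and $Y$. So $X$ and $Y$ are $\C$-linear, and belong to $\End(A)[\frac{1}{2}]$. This gives (ii).

The map $\varphi $ is $\C$-linear and preserves $\Lambda $, so it is an endomorphism of $A$. We have
\[(\gamma \gamma ')^2=(rn)(-rn')=2p\qquad \mbox{and}\qquad \mu ^{-2}=-\frac{1}{2}\ ,\]
hence $\varphi ^2=-p$. Finally $\varphi $ is the product of three commuting operators which are antisymmetric with respect to $\psi $, namely $\gamma $, $\gamma '$ and the left multiplication by $\mu ^{-1}$. So $\varphi $ is antisymmetric, and $\psi (\varphi u,\varphi v)=-\psi (u,\varphi ^2v)=p\,\psi (u,v)$.\qed

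\medskip
\section{Reduction modulo $p$}\label{red}

Together with Proposition \ref{easy}, the following result completes the proof of the Theorem.

\begin{prop}\label{main}
Let $p\equiv 1\ (\mathrm{mod.}\ 8)$. There exists $s_0\in \overline{\F}_p\smallsetminus \Omega $ such that $C_{s_0}$ has a model over $\F_p$ whose Frobenius endomorphism has characteristic polynomial $(T^2+p)^4$.
\end{prop}

\pr Let $(A,\lambda )$ be as in Proposition \ref{A}. Since $nn'=-p$, we can choose an isomorphism of fields $\C\cong \overline{\Q}_p$ for which $n$ has positive valuation; then so has $\kappa $. We view $A$ as an abelian variety over $\overline{\Q}_p$. By Proposition \ref{surj} and Lemma \ref{deg} it extends to a principally polarized abelian scheme $\mathcal A$ over the valuation ring $\overline{\Z}_p$. The special fiber $A_0$ is either $JC_{s_0}$ for some $s_0\notin \Omega $, or $E\times E\times JB$.

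The endomorphisms of $A$ extend to $\mathcal A$. As $p$ is odd, the ring $\End(A)\otimes \Z[\frac{1}{2},r]$ preserves the $\overline{\Z}_p$-lattice $\Lie(\mathcal A)\subset \Lie(A)$. This ring contains $\gamma '$ and $\mu ^{-1}=-\frac{1}{2}(j+k)$, while $\gamma $ acts as the scalar $\kappa $. Therefore
\[\varphi \bigl(\Lie(\mathcal A)\bigr)\subset \kappa \Lie(\mathcal A)\ ,\]
so that $\varphi $ acts as zero on $\Lie(A_0)$. Thus $A_0$ and $\varphi $ satisfy the hypotheses of Proposition \ref{crit}.

Since $p\equiv 1$ (mod.\ 4), the curve $E:y^2=x^3-x$ is ordinary. By Proposition \ref{crit}.$a)$ it cannot be a factor of $A_0$. Hence $A_0=JC_{s_0}$, and we conclude by Proposition \ref{crit}.$b)$.\qed

\begin{rem}
The curve of Proposition \ref{main} has $p+1$ points over $\F_p$ and $p^2+8p+1$ points over $\F_{p^2}$, the maximum allowed by the Weil bound. So for $p\equiv 1$ (mod.\ 8) we get the exact analogue in genus 4 of Ibukiyama's theorem \cite{I} : a curve defined over $\F_p$ which is maximal over $\F_{p^2}$.
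\end{rem}

\begin{rem}
These curves are superspecial, but we make no such claim for those of Proposition \ref{easy}. In particular the Theorem does not decide whether there is a superspecial curve of genus 4 for every $p>7$, a statement which has been checked for $p<10^6$ (\cite{KHH}, \cite{Oh}).
\end{rem}

\end{document}
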